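\documentclass{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dA}{\dim_{\mathrm{A}}}
\newcommand{\uA}{\overline{\dim}_{\mathrm{A}}}
\DeclareMathOperator{\re}{Re}

\allowdisplaybreaks

\title{Assouad type dimensions under holomorphic motions: \\ harmonic envelopes and a strict Astala inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how the Assouad dimension of a planar set varies under a holomorphic motion. We prove that its reciprocal is an infimum of harmonic functions, which was previously known for the upper box-counting, packing and quasi-Assouad dimensions, and that locally there is no other restriction. Globally there is one: Astala's distortion inequality is strict for every bounded set with Assouad dimension in $(0,1)$, although equality does occur for dimensions close to $2$.

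We also classify the possible variations of the upper Assouad spectrum. This determines exactly which pairs of upper spectra are related by a $K$-quasiconformal map of the plane, and so gives the optimal form of the bounds of Chrontsios Garitsis and Tyson.
\end{abstract}

\section{Holomorphic motions and Assouad type dimensions}

Holomorphic motions turn questions about quasiconformal maps into questions about analytic functions of a parameter. Astala \cite{Astala} used them to show that a $K$-quasiconformal map $\varphi$ of the plane distorts Hausdorff dimension according to
\begin{equation}\label{astala}
\frac1K\left(\frac{1}{\dim F}-\frac12\right) \ \leq \ \frac{1}{\dim \varphi(F)}-\frac12 \ \leq \ K\left(\frac{1}{\dim F}-\frac12\right),
\end{equation}
and he gave examples with equality. Behind \eqref{astala} lies the finer problem of describing the dimension of a moving set as a function of the parameter, which goes back to Ransford's work on Julia sets \cite{Ransford}. Here we take up this problem for the Assouad dimension and the upper Assouad spectrum.

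Let $\D$ be the open unit disc. A \emph{holomorphic motion} of $A\subseteq\C$ is a family of injections $f_\lambda:A\to\C$, $\lambda\in\D$, such that $f_0$ is the identity and $\lambda\mapsto f_\lambda(z)$ is holomorphic for each $z\in A$. We write $A_\lambda=f_\lambda(A)$. A non-negative function on $\D$ is \emph{inf-harmonic} if it is the pointwise infimum of a non-empty family of harmonic functions.

Let $N(E,r)$ be the least number of sets of diameter at most $r$ which cover $E$. We call $F\subseteq \C$ \emph{$(C,\alpha)$-homogeneous} if
\begin{equation}\label{hom}
N\big(B(x,R)\cap F,r\big)\leq C\left(\frac Rr\right)^{\alpha}
\end{equation}
for all $x\in\C$ and $0<r\leq R$. The \emph{Assouad dimension} $\dA F$ is the infimum of those $\alpha$ for which this holds with some $C$. For $\theta\in(0,1)$, requiring \eqref{hom} only for $R<1$ and $r=R^{1/\theta}$ defines the \emph{Assouad spectrum} $\dA^\theta F$ of Fraser and Yu \cite{FY}. Requiring it for $R<1$ and $r\leq R^{1/\theta}$ defines the \emph{upper spectrum} $\uA^\theta F$. Allowing centres outside $F$, as we do, only affects $C$.

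Fraser, Hare, Hare, Troscheit and Yu \cite{FHHTY} proved that
\[
\uA^\theta F=\sup_{0<\theta'\leq\theta}\dA^{\theta'}F .
\]
For bounded $F$, both spectra tend to the upper box-counting dimension as $\theta\to0$, and to the quasi-Assouad dimension of L\"u and Xi \cite{LuXi} as $\theta\to1$. Rutar \cite{Rutar} showed that the upper spectra of planar sets are precisely the non-decreasing functions $\psi:(0,1)\to[0,2]$ for which $(1-\theta)\psi(\theta)$ is non-increasing.

Fuhrer, Ransford and Younsi \cite{FRY} proved that the reciprocals of the upper box-counting and packing dimensions of $A_\lambda$ are inf-harmonic, unless these dimensions vanish identically. They also realised every function $d:\D\to(0,2]$ with $1/d$ inf-harmonic as the packing dimension of a moving set. Inf-harmonicity fails for the Hausdorff and lower box-counting dimensions, by an example of Ransford and Younsi \cite{RY}. Menssen and Younsi \cite{MY} raised the problem for the Assouad and quasi-Assouad dimensions, and proved inf-harmonicity for the latter. As far as we know, the case of the Assouad dimension has remained open; see the list of known cases in \cite{CT2}.

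For a single quasiconformal map, Chrontsios Garitsis and Tyson \cite{CT} proved \eqref{astala} for the Assouad dimension. They also proved a version for the upper spectrum in which $\theta$ is shifted by an amount depending only on $K$ and $\theta$.

\section{Results}

Our first theorem, proved in Sections \ref{forward} and \ref{filling}, concerns the Assouad dimension.

\begin{thm}\label{assouad}
For a holomorphic motion of a bounded set $A$, either $\dA A_\lambda=0$ for all $\lambda\in\D$, or $\lambda\mapsto 1/\dA A_\lambda$ is inf-harmonic.

Conversely, there is an absolute constant $\kappa<2$ with the following property. If $d:\D\to(0,2]$ is such that $1/d$ is inf-harmonic, and either $\sup d<2$ or $\inf d\geq\kappa$, then there is a holomorphic motion of a compact set with $\dA A_\lambda=d(\lambda)$ for all $\lambda\in\D$.
\end{thm}

By Harnack's inequality, any $d:\D\to(0,2]$ with $1/d$ inf-harmonic is either identically $2$ or bounded away from $2$ on compact sets. It is therefore realised by a motion over each disc $|\lambda|<\rho<1$, and so the local problem is completely solved. One might expect the extra hypothesis on $d$ to be an artefact of the proof. The next theorem, proved in Section \ref{strictproof}, shows that it cannot be dropped.

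\begin{thm}\label{strict}
Let $F\subseteq\C$ be bounded with $0<\dA F<1$, and let $\varphi:\C\to\C$ be $K$-quasiconformal with $K>1$. Then
\[
\frac1K\left(\frac{1}{\dA F}-\frac12\right) \ < \ \frac{1}{\dA \varphi(F)}-\frac12 \ < \ K\left(\frac{1}{\dA F}-\frac12\right).
\]
\end{thm}

Write $P(\lambda)=\re\frac{1+\lambda}{1-\lambda}$. Theorem \ref{strict} shows that the harmonic function $1/2+P$ is not of the form $1/\dA A_\lambda$. On the other hand, Theorem \ref{assouad} applies to $1/2+\eps+cP$ for all $\eps,c>0$, so the constant $K$ in Theorem \ref{strict} cannot be improved. It also applies to $\min\{1/\kappa,\,1/2+cP\}$, so equality in \eqref{astala} is attained for any two Assouad dimensions in $[\kappa,2)$. We do not classify the functions with $\sup d=2$ and $\inf d<\kappa$, and we leave the following open.

\begin{ques}
What is the infimum of the Assouad dimensions $s>0$ at which equality can hold in \eqref{astala} with $K>1$? By the above, it lies in $[1,2)$.
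\end{ques}

For the upper spectrum we obtain a complete classification, which is proved in Sections \ref{forward} and \ref{blocks}. The supremum of the empty set is taken to be $0$.

\begin{thm}\label{spectrum}
Let $\Psi:(0,1)\times\D\to[0,2]$. There is a holomorphic motion of a non-empty compact set with $\uA^\theta A_\lambda=\Psi(\theta,\lambda)$ for all $\theta$ and $\lambda$ if and only if there is a family $\mathcal H$ of pairs $(u,v)$ of harmonic functions on $\D$, with $u\geq v\geq 1/2$, such that
\begin{equation}\label{envelope}
\Psi(\theta,\lambda)=\sup_{(u,v)\in\mathcal H}\ \min\left\{\frac{1}{(1-\theta)u(\lambda)},\ \frac1{v(\lambda)}\right\}.
\end{equation}
In this case the motion can be chosen so that also $\dA^\theta A_\lambda=\Psi(\theta,\lambda)$.
\end{thm}

We note three consequences.
\begin{enumerate}
\item The reciprocals of the upper box-counting and quasi-Assouad dimensions are $\inf_{\mathcal H}u$ and $\inf_{\mathcal H}v$. This recovers the corresponding theorems of \cite{FRY} and \cite{MY}.
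\item Taking $u=v$, every $d:\D\to(0,2]$ with $1/d$ inf-harmonic occurs for the quasi-Assouad dimension. Thus Theorem \ref{strict} has no quasi-Assouad analogue.
\item Inf-harmonicity holds at both ends of the spectrum but fails at every $\theta\in(0,1)$. The single pair $u=(2+\theta\re\lambda)/(1-\theta)$, $v=2-\theta\re\lambda$ gives $\dA^\theta A_\lambda=\uA^\theta A_\lambda=1/(2+\theta|\re\lambda|)$, which is not even subharmonic.
\end{enumerate}

Theorem \ref{spectrum} also solves the distortion problem for a single map. For $s\in[0,2]$ and $\theta\in(0,1)$ put
\[
T_K(s)=\frac{2s}{2K-(K-1)s},\qquad \Theta_K(\theta,s)=\frac{2K\theta}{2K-(K-1)(1-\theta)s}.
\]
The second inequality in \eqref{astala} says that $\dim\varphi(F)\geq T_K(\dim F)$.

\begin{cor}\label{pairs}
Let $K>1$ and let $\psi_1,\psi_2$ be upper spectra of planar sets. There exist a compact set $F$ and a $K$-quasiconformal map $\varphi:\C\to\C$ such that $F$ and $\varphi(F)$ have upper spectra $\psi_1$ and $\psi_2$ if and only if
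\begin{equation}\label{paircond}
\psi_j\big(\Theta_K(\theta,\psi_i(\theta))\big)\geq T_K(\psi_i(\theta))
\end{equation}
for all $\theta\in(0,1)$ and for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$.
\end{cor}

The planar bound in \cite{CT} is \eqref{paircond} with $\Theta_K(\theta,\psi_i(\theta))$ replaced by $\Theta_K(\theta,2)$. The latter is strictly larger whenever $\psi_i(\theta)<2$, so the optimal shift in $\theta$ depends on the dimension as well as on the dilatation.

Our approach follows two ideas from \cite{FHHTY}. The first is to choose nearly extremal pairs of scales and pass to a subsequence along which the ratio of their logarithms converges. Under a motion these logarithms become harmonic functions, and compactness of an interval is replaced by a normal family argument. The second is to build examples by gluing blocks with spectrum $\min\{s/(1-\theta),t\}$ which obey uniform covering estimates; see also \cite{Rutar}. The combination of an area bound with Harnack's inequality, and the use of Cantor sets with holomorphically varying contraction ratios, come from \cite{Astala,FRY}.

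\section{Proofs}

We write $C$ and $c$ for positive constants which may change from line to line. A set is \emph{$r$-separated} if its distinct points are at least $r$ apart. The largest cardinality of an $r$-separated subset of $E$ is comparable to $N(E,r)$. Put $K_t=(1+t)/(1-t)$ and $k=(K-1)/(K+1)$, so that $K_k=K$. By Harnack's inequality, a non-negative harmonic function $h$ on $\D$ satisfies
\begin{equation}\label{harnack}
\frac{K_{t'}}{K_t}\,h(t')\leq h(t)\leq\frac{K_t}{K_{t'}}\,h(t')\qquad(0\leq t'\leq t<1),
\end{equation}
and hence so does any inf-harmonic function. We use the following standard facts; see \cite[Chapters 3, 5 and 12]{AIM}.
\begin{enumerate}
\item[(Q1)] Every holomorphic motion extends to a motion of $\C$ \cite{Slodkowski}. The extension is jointly continuous, and $f_\lambda$ is a $K_{|\lambda|}$-quasiconformal homeomorphism of $\C$.
\item[(Q2)] For each $K$ there is $H\geq1$ such that every $K$-quasiconformal $\varphi:\C\to\C$ satisfies $|\varphi(y)-\varphi(x)|\leq H|\varphi(z)-\varphi(x)|$ whenever $|y-x|\leq2|z-x|$.
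\item[(Q3)] Let $K>1$. Up to post-composition with a similarity, every $K$-quasiconformal map of $\C$ equals $f_k$, where $f$ is a holomorphic motion fixing $0$ and $1$, and $f_\lambda$ has Beltrami coefficient $\lambda\mu$ with $\|\mu\|_\infty\leq1$.
\end{enumerate}
In view of (Q1) we regard all motions as defined on $\C$. Our dimensions do not change on taking closures, so in examples it is enough to construct bounded sets.

\subsection{From two scales to two harmonic functions: the forward implications}\label{forward}

The first assertion of Theorem \ref{assouad} and the `only if' part of Theorem \ref{spectrum} follow from the next proposition, on collecting the functions it provides for all $\lambda_0$ and $\theta_0$.

\begin{prop}\label{limit}
Let $f$ be a holomorphic motion of a bounded set $A$, and let $\lambda_0\in\D$.
\begin{enumerate}
\item[(i)] If $s=\dA A_{\lambda_0}>0$, then there is a harmonic function $v\geq1/2$ such that $v(\lambda_0)=1/s$ and $\dA A_\lambda\geq1/v(\lambda)$ for all $\lambda$.
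\item[(ii)] If $s=\uA^{\theta_0}A_{\lambda_0}>0$, then there are harmonic functions $u\geq v\geq1/2$ such that $\max\{(1-\theta_0)u(\lambda_0),v(\lambda_0)\}\leq1/s$ and, for all $\theta$ and $\lambda$,
\[
\uA^\theta A_\lambda\geq\min\left\{\frac1{(1-\theta)u(\lambda)},\frac1{v(\lambda)}\right\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
For each large $n$ there are $p\in \C$, scales $0<r\leq R$ and an $r$-separated set $X\subseteq A_{\lambda_0}\cap B(p,R)$, all depending on $n$, such that
\begin{equation}\label{cluster}
M:=\#X\geq n(R/r)^{s-1/n}.
\end{equation}
In case (ii) we may also take $R<1$ and $r\leq R^{1/\theta_0}$. Let $g_\lambda=f_\lambda\circ f_{\lambda_0}^{-1}$ and, for $x\in X$, put
\[
L(\lambda)=|g_\lambda(p+R)-g_\lambda(p)|,\qquad \ell_x(\lambda)=|g_\lambda(x+r)-g_\lambda(x)|.
\]
These are moduli of zero-free holomorphic functions, and so
\begin{equation}\label{vn}
v_n=\frac1{M\log M}\sum_{x\in X}\log\frac L{\ell_x},\qquad u_n=\frac1{M\log M}\sum_{x\in X}\log\frac1{\ell_x}
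\end{equation}
are harmonic. By \eqref{cluster}, $v_n(\lambda_0)\leq1/(s-1/n)$. In case (ii) we have $R/r\geq r^{\theta_0-1}$, and hence $(1-\theta_0)u_n(\lambda_0)\leq v_n(\lambda_0)$.

For $\lambda$ in a compact subset of $\D$, the maps $g_\lambda$ satisfy (Q2) with a common constant $H$. Thus, for distinct $x,y\in X$,
\begin{equation}\label{qs}
|g_\lambda(x)-g_\lambda(y)|\geq\ell_x/H,\qquad |g_\lambda(x)-g_\lambda(p)|\leq HL,\qquad \ell_x\leq2HL.
\end{equation}
The open discs with centres $g_\lambda(x)$ and radii $\ell_x/(2H)$ are therefore disjoint and contained in $B(g_\lambda(p),2HL)$. Comparing areas gives $\sum_x\ell_x^2\leq16H^4L^2$, and the inequality of arithmetic and geometric means yields
\[
v_n\geq\frac12-\frac{\log(4H^2)}{\log M}.
\]
In case (ii), $L$ is locally bounded uniformly in $n$, and so $u_n-v_n=-\log L/\log M\geq-C/\log M$ on compact sets. Since $M\to\infty$, Harnack's theorem allows us to pass to a subsequence along which $v_n\to v\geq1/2$ locally uniformly, and in case (ii) also $u_n\to u\geq v$. The limits satisfy the required upper bounds at $\lambda_0$.

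Now fix $\lambda$ and $\eps>0$, and put $\Delta=2HL(\lambda)$. The radii $\ell_x(\lambda)$ may be very unequal, but by \eqref{qs} the numbers $\log(\Delta/\ell_x(\lambda))$ are non-negative. Their mean is $\xi=(v(\lambda)+o(1))\log M$. By Markov's inequality, at least $\eps M/(1+\eps)$ of them are at most $(1+\eps)\xi$. By \eqref{qs}, the corresponding points $g_\lambda(x)$ form a $\delta$-separated set $Y\subseteq A_\lambda$ of diameter at most $\Delta$, where $\delta=\Delta e^{-(1+\eps)\xi}/H$. We have
\[
\Delta/\delta=M^{(1+\eps)v(\lambda)+o(1)}\qquad\text{and, in case (ii),}\qquad 1/\delta=M^{u(\lambda)+\eps v(\lambda)+o(1)}.
\]
If $\alpha>\dA A_\lambda$, then $\#Y\leq C(\Delta/\delta)^\alpha$, and so $1\leq\alpha(1+\eps)v(\lambda)$. Letting $\eps\to0$ proves (i).

In case (ii), let $\alpha>\uA^\theta A_\lambda$. Applying \eqref{hom} at scale $\delta$ to a disc of radius $\max\{\Delta,\delta^\theta\}$ containing $Y$ gives
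\[
\#Y\leq C\max\{\Delta/\delta,\ \delta^{\theta-1}\}^\alpha .
\]
This remains true if the radius is at least $1$, since $\delta\to0$ and $A_\lambda$ is covered by finitely many discs of radius $1/2$. Letting $n\to\infty$ and then $\eps\to0$, we obtain $1\leq\alpha\max\{v(\lambda),(1-\theta)u(\lambda)\}$, as required.
\end{proof}

\subsection{Moving blocks: proof of Theorem \ref{spectrum}}\label{blocks}

We first describe the gluing, which will also be used in Section \ref{filling}. Given holomorphically moving sets $E^n_\lambda\subseteq B(0,1)$ for $n\geq1$, let
\begin{equation}\label{glue}
A_\lambda=\{0\}\cup\bigcup_{n\geq1}A^n_\lambda,\qquad A^n_\lambda=2^{-n}+2^{-n-2}E^n_\lambda .
\end{equation}
The piece $A^n_\lambda$ is at distance at least $2^{-n-3}$ from the rest of $A_\lambda$, so this is a holomorphic motion. Let $B$ be a disc of radius $R\geq r$. The pieces with $2^{-n}<r/4$, together with $0$, form a set of diameter at most $r$. At most one piece with $2^{-n}>16R$ meets $B$. Hence
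\begin{equation}\label{gluebound}
N(B\cap A_\lambda,r)\leq1+C\big(1+\log (R/r)\big)\max_{2^{-n}\geq r/4}N(B\cap A^n_\lambda,r).
\end{equation}

Now let $\Psi$ be given by \eqref{envelope}. If $\mathcal H$ is empty, a single point will do. Otherwise, replace $\mathcal H$ by a countable subfamily which is dense for locally uniform convergence; this does not change $\Psi$. List it as $(u_n,v_n)_{n\geq1}$, with every pair repeated infinitely often, and let $U_n,V_n$ be holomorphic with real parts $u_n,v_n$. For each $n$ put
\begin{gather*}
m=2n+1,\qquad W=\{(j+ij')/m: j,j'\in\mathbb Z,\ |j|,|j'|\leq n\},\\
a(\lambda)=\tfrac14m^{-2V_n(\lambda)},\qquad b(\lambda)=m^{-2n(U_n(\lambda)-V_n(\lambda))},\\
E^n_\lambda=\Big\{b(\lambda)\sum_{j=0}^{n-1}w_ja(\lambda)^j: w_0,\dots,w_{n-1}\in W\Big\}.
\end{gather*}
Since $|a|\leq1/(4m)$, the $m^2$ maps $z\mapsto w+az$, $w\in W$, send $B(0,1)$ to disjoint subdiscs of itself. Also $|b|\leq1$. So $E^n_\lambda$ is a holomorphically moving set of $m^{2n}$ points in $B(0,1)$, and we define $A_\lambda$ by \eqref{glue}.

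Fix $\lambda$ and $\theta$, and abbreviate $u=u_n(\lambda)$ and $v=v_n(\lambda)$. Iterating the maps above gives nested families of $m^{2j}$ disjoint \emph{level $j$ discs} of radius $\rho_j=2^{-n-2}|b||a|^j$. Since $0\in W$, these cover $A^n_\lambda$ for every $j\geq0$. The points of $A^n_\lambda$ are the centres of the level $n$ discs.

For the upper bound, let $B$ have radius $R<1$ and let $r\leq R^{1/\theta}$. For $j\leq n$ we have $\rho_j\leq m^{-2ju}$. Taking the least $j$ with $2m^{-2ju}\leq r$, and using the individual points if $j>n$, we get
\[
N(A^n_\lambda,r)\leq m^{2j}\leq Cm^2r^{-1/u}\leq Cm^2(R/r)^{1/((1-\theta)u)}.
\]
Next let $j\geq0$ be least with $\rho_j\leq R$. If $j\geq1$ then $B$ meets at most nine level $j-1$ discs, so in any case it meets at most $9m^2$ level $j$ discs. Descending a further $j'$ levels, where $j'$ is least with $2Rm^{-2j'v}\leq r$, gives
\[
N(B\cap A^n_\lambda,r)\leq9m^{2+2j'}\leq Cm^4(R/r)^{1/v}.
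\]
Together these bound $N(B\cap A^n_\lambda,r)$ by $Cm^4(R/r)^{\Psi(\theta,\lambda)}$, with $C$ absolute. If $2^{-n}\geq r/4$, then
\[
m\leq C\big(1+\log(1/r)\big)\leq \frac{C}{1-\theta}\big(1+\log(R/r)\big).
\]
Thus \eqref{gluebound} gives $\uA^\theta A_\lambda\leq\Psi(\theta,\lambda)$.

For the lower bound, let $n\to\infty$ through the indices of one fixed pair. Put $M=m^{2n}$, $r=\rho_n=M^{-u+o(1)}$ and $R=r^\theta$. The set $A^n_\lambda$ is $r$-separated. Let $j$ be least with $2\rho_j\leq R$, so that $j\leq n$ for large $n$. Some disc of radius $R$ then contains $m^{2(n-j)}$ points of $A^n_\lambda$. If $j=0$, this number is $M=(R/r)^{1/((1-\theta)u)+o(1)}$. If $j\geq1$, then
\[
R/r<2\rho_{j-1}/\rho_n=2(4m^{2v})^{n-j+1}\leq M^{o(1)}m^{2(n-j)v},
\]
and the number is at least $(R/r)^{1/v-o(1)}$. Therefore $\dA^\theta A_\lambda\geq\min\{1/((1-\theta)u),1/v\}$. Taking the supremum over all pairs gives $\dA^\theta A_\lambda\geq\Psi(\theta,\lambda)$, which completes the proof.\qed

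\subsection{One map and two spectra: proof of Corollary \ref{pairs}}

A direct calculation gives
\begin{equation}\label{algebra}
\frac1{T_K(s)}-\frac12=K\Big(\frac1s-\frac12\Big),\qquad T_K\big((1-\theta)s\big)=\big(1-\Theta_K(\theta,s)\big)T_K(s).
\end{equation}
For necessity, write $\varphi=f_k$ as in (Q3) and suppose that $s=\psi_1(\theta)>0$. Proposition \ref{limit}(ii) provides a pair with $v(0)\leq1/s$ and $u(0)\leq1/((1-\theta)s)$. Applying \eqref{harnack} to $u-1/2$ and $v-1/2$ gives
\[
v(k)\leq\frac1{T_K(s)},\qquad u(k)\leq\frac1{(1-\Theta_K(\theta,s))T_K(s)},
\]
and so $\psi_2(\Theta_K(\theta,s))\geq T_K(s)$. The other inequality follows by considering $\varphi^{-1}$.

For sufficiency, let $\beta_{\theta,s}(\vartheta)=\min\{(1-\theta)s/(1-\vartheta),\,s\}$. By the two monotonicity properties of an upper spectrum $\psi$, we have $\psi(\theta)\geq s$ if and only if $\psi\geq\beta_{\theta,s}$ everywhere. For each $\theta$ with $s=\psi_1(\theta)>0$, place the pair
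\[
u=\frac12+\Big(\frac1{(1-\theta)s}-\frac12\Big)P,\qquad v=\frac12+\Big(\frac1s-\frac12\Big)P
\]
in $\mathcal H$. Since $P(0)=1$ and $P(k)=K$, it follows from \eqref{algebra} that this pair contributes $\beta_{\theta,s}$ to \eqref{envelope} at $\lambda=0$, and $\beta_{\Theta_K(\theta,s),T_K(s)}$ at $\lambda=k$. The former functions have supremum $\psi_1$, and the latter are at most $\psi_2$ by \eqref{paircond}.

Add the analogous pairs for $\psi_2$, with $P$ replaced by $KP(-\lambda)$, which equals $1$ at $k$ and $K$ at $0$. Then $\Psi(\cdot,0)=\psi_1$ and $\Psi(\cdot,k)=\psi_2$. By Theorem \ref{spectrum} and (Q1) we may take $F=A_0$ and $\varphi=f_k$.\qed

\subsection{Filling the disc: proof of Theorem \ref{assouad}}\label{filling}

It remains to prove the converse. The growing grids of Section \ref{blocks} force the Assouad dimension to be $2$, so we use one fixed packing instead.

For $j=2,3,\dots$ in turn, choose a maximal family of disjoint open discs of radius $2^{-j}$ in $\D$ which avoid those already chosen. List all these discs as $D_i$, with centres $w_i$ and radii $\rho_i\leq1/4$. By maximality, every open disc of radius $2^{-j}$ in $\D$ meets some $D_i$ with $\rho_i\geq2^{-j}$. So for each $z\in B(0,1)$ and $j\geq2$, the disc $B(z,2^{2-j})$ contains an open disc of radius $2^{-j-1}$ lying in some $D_i\setminus\{w_i\}$. Hence the union of $B(0,1)\setminus\bigcup_iD_i$ and the set of centres is porous. Porous planar sets have Assouad dimension less than $2$ \cite[Theorem 5.2]{Luukkainen}, and so have zero area. Therefore
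\[
\sum_i\rho_i^2=1\qquad\text{and}\qquad\kappa:=\dA\{w_i:i\geq1\}<2 .
\]

If $d\equiv2$, take a stationary disc. Otherwise $d<2$ everywhere, and by separability $1/d=\inf_nv_n$ for a sequence of harmonic functions $v_n=\re V_n$. If $\inf d\geq\kappa$, let $I$ be the set of all indices. Otherwise $\sup d<2$, and we let $I$ be a large finite set of indices. Put $\varsigma=\sum_{i\in I}\rho_i^2$ and $p_i=\rho_i^2/\varsigma$. In both cases we may assume that $16\varsigma>1$ and
\[
q(\lambda):=4(16\varsigma)^{-1/d(\lambda)}<1\qquad\text{for all }\lambda\in\D .
\]
Consider the similarities $\gamma_i(z)=w_i+p_i^{V_n(\lambda)}z$ for $i\in I$. Their ratios satisfy
\[
c_i:=p_i^{v_n(\lambda)}\leq \rho_i\,4^{1-2v_n(\lambda)}\varsigma^{-v_n(\lambda)}\leq q(\lambda)\rho_i ,
\]
so $\gamma_i$ maps $B(0,1)$ into $B(w_i,q(\lambda)\rho_i)\subseteq D_i$. The points $\lim_j\gamma_{i_1}\circ\dots\circ\gamma_{i_j}(0)$ are thus holomorphic in $\lambda$, and distinct for distinct sequences $(i_j)$. Let $E^n_\lambda$ be the set of these points, and define $A_\lambda$ by \eqref{glue}.

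Finite subsystems are strongly separated. Since $\sum_{i\in I}p_i=1$, their similarity dimensions have supremum $1/v_n(\lambda)$. Hence $\dA A_\lambda\geq d(\lambda)$.

For the reverse inequality, fix $\lambda$, write $d=d(\lambda)$, $q=q(\lambda)$ and $E=E^n_\lambda$, and let $\alpha>d$. By \eqref{gluebound} it suffices to show that $E$ is $(C,\alpha)$-homogeneous with $C$ independent of $n$. Estimates of this kind, without the uniformity, appear in \cite{BF}. The set $\{w_i:i\in I\}$ is finite or has Assouad dimension $\kappa<\alpha$, and pieces $\gamma_i(E)$ with $c_i\leq r$ lie in its $r$-neighbourhood. So for any disc $B$ of radius $R\geq r$,
\begin{equation}\label{recursion}
N(B\cap E,r)\leq C_0(R/r)^\alpha+\sum_{c_i>r,\ \gamma_i(E)\cap B\neq\emptyset}N(E,r/c_i),
\end{equation}
where $C_0$ does not depend on $n$. We have $c_i\leq1/4$ and $\sum_ic_i^\alpha\leq\sum_ip_i^{\alpha/d}=:\zeta<1$. Taking $B=B(0,1)$ in \eqref{recursion}, induction on the scale gives
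\[
N(E,r)\leq C_1r^{-\alpha}\qquad(0<r\leq1),
\]
where $C_1=C_0/(1-\zeta)$. This deals with discs of radius $R\geq1$.

Suppose that $R<1$. If $B$ meets just one piece $\gamma_i(E)$, apply $\gamma_i^{-1}$. This preserves $R/r$ and multiplies $R$ by at least $4$. Repeating this, we may assume that $R<1$ and that $B$ meets at least two pieces. Every piece which meets $B$ then satisfies $(1-q)\rho_i\leq2R$, so the corresponding discs $D_i$ lie in a fixed dilate of $B$. Summing over these pieces and comparing areas,
\[
\sum c_i^\alpha\leq\Big(\sum p_i\Big)^{\alpha/d}\leq CR^{2\alpha/d}\leq CR^\alpha .
\]
Now \eqref{recursion} gives $N(B\cap E,r)\leq C(R/r)^\alpha$, as required.\qed

\subsection{No extremal sets below dimension one: proof of Theorem \ref{strict}}\label{strictproof}

Equality in \eqref{astala} would make a sharp $L^1$ estimate for the Beurling transform asymptotically exact. We prove this estimate with a deficit term, which is large wherever the transform is small. Painlev\'e's theorem then shows that the transform is small often enough.

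For a finite compactly supported measure $\sigma$, put
\[
\mathcal C\sigma(z)=\frac1\pi\int\frac{d\sigma(w)}{z-w},\qquad \Phi_\sigma(z)=\frac1\pi\int\frac{d\sigma(w)}{(z-w)^2}.
\]
Then $\bar\partial\mathcal C\sigma=\sigma$ as distributions, and $\Phi_\sigma=-(\mathcal C\sigma)'$ off the support. If $g$ is a bounded function of compact support, then $\mathcal Cg\in W^{1,2}_{\mathrm{loc}}$, and its Beurling transform $Sg=\partial\mathcal Cg$ satisfies $\|Sg\|_2=\|g\|_2$; see \cite[Chapter 4]{AIM}. We write $|\cdot|$ and $dA$ for area.

For a half-open square $Q$ with $\sigma(Q)>0$, let $\mathcal E_l(\sigma,Q)$ be the Shannon entropy of $\sigma|_Q/\sigma(Q)$ with respect to the partition of $Q$ into $4^l$ equal subsquares. Let $Q_0=[-1/2,1/2)^2$.

\begin{lma}\label{small}
Given $\alpha\in(0,1)$ and $C_0,\Lambda>0$, there is a number $\mathcal E^*$ such that for every $l\in\mathbb N$ there is $\eps>0$ with the following property. Let $\sigma$ be a measure with finite $(C_0,\alpha)$-homogeneous support such that
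\[
\sigma(Q_0)=1,\qquad\int\min\{1,|w|^{-2}\}\,d\sigma(w)\leq\Lambda,\qquad\mathcal E_l(\sigma,Q_0)\geq\mathcal E^*.
\]
Then $|\Phi_\sigma|\leq1/1280$ on some disc of radius $\eps$ in $B(0,4)$ whose distance from the support of $\sigma$ is at least $\eps$.
\end{lma}

\begin{proof}
Fix $l$, and suppose that $\sigma_j$ satisfies the first two displayed conditions but fails the conclusion with $\eps=1/j$. We show that, along a subsequence, $\limsup_j\mathcal E_l(\sigma_j,Q_0)\leq\log(4n_0)$, where $n_0$ depends only on $\alpha$, $C_0$ and $\Lambda$. The lemma then holds with $\mathcal E^*=1+\log(4n_0)$.

The restriction of $\sigma_j$ to $B(0,5)$ has mass at most $25\Lambda$, and the rest of $\sigma_j$ contributes to $\Phi_{\sigma_j}$ a holomorphic function bounded by $25\Lambda$ on $O=\{|z|<4\}$. Pass to a subsequence along which the restrictions converge weakly to a measure $\sigma$, their supports converge in the Hausdorff metric to a compact set $Y$, and the holomorphic functions converge locally uniformly to $g$. Then $\Phi_{\sigma_j}\to\Phi:=\Phi_\sigma+g$ locally uniformly on $O\setminus Y$. Since the conclusion fails for every $j$, we have $|\Phi|\geq1/1280$ on $O\setminus Y$.

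By homogeneity, $N(Y,\delta)\leq C\delta^{-\alpha}$ for $\delta\leq1$, so $Y$ has zero length. By Painlev\'e's theorem, sets of zero length are removable for bounded holomorphic functions. Hence $1/\Phi$ extends to a holomorphic function on $O$ bounded by $1280$. The covering bound also provides a point $z_0\in B(0,1)$ at distance at least $c$ from $Y$, and so $|\Phi(z_0)|\leq C$. These constants depend only on $\alpha$, $C_0$ and $\Lambda$. By Jensen's formula, $1/\Phi$ has at most $n_0=n_0(\alpha,C_0,\Lambda)\geq1$ zeros in $B(0,2)$.

Let $D\subseteq B(0,2)$ be an open disc containing none of these zeros. Then $\Phi_\sigma$ extends holomorphically to $D$. The set $D\setminus Y$ is connected and has full area in $D$, so $\mathcal C\sigma$ agrees almost everywhere on $D$ with a holomorphic primitive of $-\Phi_\sigma$. Thus $\sigma(D)=0$. It follows that $\sigma|_{B(0,1)}$ is carried by at most $n_0$ points. Consequently, all but $o(1)$ of the mass of $\sigma_j|_{Q_0}$ lies in at most $4n_0$ of the $4^l$ subsquares. This gives the claimed entropy bound.
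\end{proof}

We also need the following classical theorem on quadrature domains; see \cite{Sakai,GS}. For every finite sum $\sigma$ of positive point masses there is a bounded open set $\Omega(\sigma)$ containing the support of $\sigma$, unique up to null sets, such that
\[
\int h\,d\sigma\leq\int_{\Omega(\sigma)}h\,dA
\]
for all integrable subharmonic functions $h$ on $\Omega(\sigma)$. In particular, equality holds for integrable harmonic $h$. Moreover, $\sigma\leq\sigma'$ implies $\Omega(\sigma)\subseteq\Omega(\sigma')$ up to a null set.

\begin{prop}\label{deficit}
Given $\alpha\in(0,1)$ and $C_0,\gamma>0$, there are $c,C>0$ with the following property. Let $0<r\leq1$, and let $X\subseteq B(0,1)$ be an $r$-separated $(C_0,\alpha)$-homogeneous set of $M\geq r^{-\gamma}$ points. Let $\nu$ be the uniform probability measure on $X$, and let $\Omega=\bigcup_{x\in X}B(x,r/2)$. Then
\[
\int_{B(0,6)\setminus\Omega}|\Phi_\nu|\,dA\leq\log\frac1{Mr^2}-c\log\frac1r+C .
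\]
\end{prop}

Without the term $-c\log(1/r)$, this is an infinitesimal form of the area distortion theorem \cite{Astala,EH}. Pairing a balayage decomposition with an $L^2$ isometry, as in Step 1 below, is a known route to weak type estimates; it has been used for the Riesz transforms by Ouyang, Spector and Stockdale. The point here is the extra term.

\begin{proof}
\emph{Step 1: the estimate with a deficit.} Write $\Phi=\Phi_\nu$ and $\Omega_t=\Omega(\nu/t)$ for $t>0$. These sets have area $1/t$ and, up to null sets, decrease with $t$. Define
\[
\tau(z)=\sup\{t\in\mathbb Q,\ t>0: z\in\Omega_t\}.
\]
Then $\{\tau>t\}=\Omega_t$ up to a null set, for each $t>0$. By uniqueness, $\Omega_{t_1}=\Omega$ up to a null set, where $t_1=4/(\pi Mr^2)$.

For $z\notin\Omega_t$, the quadrature identity for $w\mapsto1/(z-w)$ gives $\mathcal C\nu(z)=t\,\mathcal C\chi_{\Omega_t}(z)$. The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $\Phi=-tS\chi_{\Omega_t}$ almost everywhere off $\Omega_t$, and
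\begin{equation}\label{l2}
\int_{\{\tau\leq t\}}|\Phi|^2\,dA\leq t^2|\Omega_t|=t .
\end{equation}

We next claim that, for any disc $B$ of radius $\rho$ with $\nu(B)>0$,
\begin{equation}\label{taulower}
\tau>\frac{\nu(B)}{40\rho^2}\qquad\text{almost everywhere on }B .
\end{equation}
Indeed, let $t=\nu(B)/(40\rho^2)$ and $\sigma=\nu|_B/t$. The area of $\Omega(\sigma)$ is $40\rho^2$, which we write as $\pi\varrho^2$. If $z\in B\setminus\Omega(\sigma)$, then
\[
\pi\varrho^2\log(2\rho)\geq\int\log|z-w|\,d\sigma(w)=\int_{\Omega(\sigma)}\log|z-w|\,dA(w)\geq\pi\varrho^2\Big(\log\varrho-\frac12\Big),
\]
since among sets of given area the last integral is smallest for a disc centred at $z$. This gives $40\leq4\pi e$, which is false. So $B\subseteq\Omega(\sigma)$, and \eqref{taulower} follows by monotonicity.

Let $t_0=1/1440$ and $G=\{t_0<\tau\leq t_1\}$. We have $t_0<t_1$ because $Mr^2\leq9$. By \eqref{taulower}, $G$ contains almost all of $B(0,6)\setminus\Omega$. Since $|\{\tau>t\}|=1/t$, we have $\int_G\tau\,dA=\log(t_1/t_0)$. Writing $1/\tau=1/t_1+\int_\tau^{t_1}t^{-2}\,dt$ and using \eqref{l2}, we get
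\[
\int_G\frac{|\Phi|^2}{\tau}\,dA\leq1+\log(t_1/t_0).
\]
The identity $2|\Phi|=\tau+|\Phi|^2/\tau-(\tau-|\Phi|)^2/\tau$ now yields
\begin{equation}\label{mainineq}
\int_G|\Phi|\,dA\leq\log\frac1{Mr^2}+C-\frac12\int_G\frac{(\tau-|\Phi|)^2}{\tau}\,dA .
\end{equation}
It remains to bound the last integral below by $c\log(1/r)-C$. We may assume that $r$ is small in terms of $\alpha$, $C_0$ and $\gamma$.

\emph{Step 2: many squares satisfy Lemma \ref{small}.} Let $J$ be the least integer with $2^{-J}\leq r/2$. We consider the half-open dyadic squares $Q$ which meet $X$ and have side $\ell_Q=2^{-j}$ with $0\leq j<J$. Let $z_Q$ be the centre of $Q$. Call $Q$ \emph{tame} if
\[
\int\min\{1,\ell_Q^2|x-z_Q|^{-2}\}\,d\nu(x)\leq\Lambda\nu(Q).
\]
For fixed $x$ and $j$, homogeneity shows that the sum of the integrand over the squares of side $2^{-j}$ is at most $C\sum_{i\geq0}2^{i\alpha}4^{-i}=:C_1$. Put $\Lambda=16C_1/\gamma$. Then the squares of all $J$ levels which are not tame have total mass at most $\gamma J/16$.

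Let $\mathcal E^*$ be given by Lemma \ref{small}. Fix $l$ with $\gamma l/4\geq\mathcal E^*$, and let $\eps$ be the corresponding constant. Write $e_j$ for the entropy of $\nu$ with respect to the dyadic squares of side $2^{-j}$. Then $e_j\leq\log(9\cdot4^j)$, and $e_j=\log M$ for $j\geq J$. By the chain rule for entropy,
\[
\sum_Q\nu(Q)\,\mathcal E_l(\nu,Q)=\sum_{j=0}^{J-1}(e_{j+l}-e_j)\geq l\log M-l\log(9\cdot4^l)\geq\frac{\gamma lJ}2
\]
for small $r$, because $\log M\geq\gamma(J-2)\log2$. Since $\mathcal E_l(\nu,Q)\leq2l$, the squares with $\mathcal E_l(\nu,Q)\geq\gamma l/4$ have total mass at least $\gamma J/8$.

Call $Q$ \emph{good} if it is tame, $\mathcal E_l(\nu,Q)\geq\gamma l/4$ and $\eps\ell_Q\geq r$. The last condition excludes a bounded number of levels, so
\begin{equation}\label{goodmass}
\sum_{Q\text{ good}}\nu(Q)\geq\frac{\gamma J}{16}-C .
\end{equation}

\emph{Step 3: each good square contributes to the deficit.} Let $Q$ be good. Apply Lemma \ref{small} to the image of $\nu/\nu(Q)$ under $z\mapsto(z-z_Q)/\ell_Q$. We obtain a disc $D_Q\subseteq B(z_Q,4\ell_Q)\subseteq B(0,6)$, of radius $\eps\ell_Q$ and at distance at least $\eps\ell_Q\geq r$ from $X$, on which
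\[
|\Phi|\leq\frac{\nu(Q)}{1280\,\ell_Q^2}.
\]
In particular $D_Q\subseteq G$ up to a null set. By \eqref{taulower}, $\tau\geq\nu(Q)/(640\ell_Q^2)\geq2|\Phi|$ almost everywhere on $D_Q$, and therefore
\[
\int_{D_Q}\frac{(\tau-|\Phi|)^2}{\tau}\,dA\geq\frac14\int_{D_Q}\tau\,dA\geq\frac{\pi\eps^2}{2560}\,\nu(Q).
\]
If $z\in D_Q$, then $\eps\ell_Q\leq\operatorname{dist}(z,X)\leq5\ell_Q$ and $|z-z_Q|\leq4\ell_Q$. So the discs $D_Q$ have overlap bounded in terms of $\eps$. Summing over the good squares and using \eqref{goodmass}, the last integral in \eqref{mainineq} is at least $cJ-C$. Since $J\geq\log(1/r)$, the proposition follows.
\end{proof}

We can now prove Theorem \ref{strict}. Write $\varphi=f_k$ as in (Q3), let $s=\dA F$, and put
\[
\omega(\lambda)=\frac1{\dA f_\lambda(F)}-\frac12 .
\]
By Proposition \ref{limit}(i), $\omega$ is inf-harmonic, and so $\omega(0)/K\leq\omega(k)\leq K\omega(0)$. We must exclude both equalities.

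Suppose first that $\omega(k)=K\omega(0)$. Let $v=\lim v_n$ be the function constructed in Proposition \ref{limit}(i) with $\lambda_0=0$, and let $h=v-1/2$. Then $h\geq\omega$ and $h(0)=\omega(0)$, so $h(k)\geq Kh(0)$. By \eqref{harnack}, this forces $h(t)=K_th(0)$ for $0\leq t\leq k$. Hence
\begin{equation}\label{extremal}
|\nabla v(0)|\geq2h(0)=2v(0)-1 .
\end{equation}

To estimate $\nabla v_n(0)$ we use the first variation formula \cite[Chapter V]{Ahlfors},
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}f_\lambda(w)=-\frac1\pi\int\mu(z)\left(\frac1{z-w}-\frac w{z-1}+\frac{w-1}z\right)dA(z).
\]
Substituting this into \eqref{vn} and using $\|\mu\|_\infty\leq1$ gives
\[
|\nabla v_n(0)|\log M\leq\frac1\pi\int\left|\frac1M\sum_{x\in X}\frac1{(z-x)(z-x-r)}-\frac1{(z-p)(z-p-R)}\right|dA(z).
\]
The right hand side is invariant under translation and dilation, so we may normalise $p=0$ and $R=1$. Then $\log(1/r)=v_n(0)\log M$. Let $\nu$, $\Omega$ and $t_1$ be as in Proposition \ref{deficit} and its proof.

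Replace each kernel $1/((z-x)(z-x-r))$ by the function equal to $(z-x)^{-2}$ outside $B(x,r/2)$ and to $0$ inside. By scaling, the difference has $L^1$ norm equal to an absolute constant. The average of the new kernels, divided by $\pi$, is $-t_1S\chi_\Omega$. This equals $\Phi_\nu$ off $\Omega$, and by the Cauchy--Schwarz inequality its modulus has integral at most $t_1|\Omega|=1$ over $\Omega$. For $|z|>6$ the whole integrand is $O(|z|^{-3})$, and $1/(z(z-1))$ is integrable on $B(0,6)$. Therefore
\[
|\nabla v_n(0)|\log M\leq\int_{B(0,6)\setminus\Omega}|\Phi_\nu|\,dA+C .
\]
Choose $\alpha\in(s,1)$ and $C_0$ such that $F$ is $(C_0,\alpha)$-homogeneous. The normalised sets $X$ inherit this property, and by \eqref{cluster} we have $M\geq r^{-s/2}$ for large $n$. Proposition \ref{deficit} thus gives
\[
|\nabla v_n(0)|\leq(2-c)v_n(0)-1+\frac{C}{\log M},
\]
with $c>0$ and $C$ independent of $n$. Letting $n\to\infty$ contradicts \eqref{extremal}. This proves the second inequality of the theorem.

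Finally, suppose that $\omega(k)=\omega(0)/K$. By \eqref{harnack}, $\omega(t)=\omega(0)/K_t$ for all $t\in(0,k)$. For small $t>0$, the set $f_t(F)$ then has Assouad dimension in $(0,1)$. The $K_t$-quasiconformal map $f_t^{-1}$ gives equality in the second inequality for this set, which we have just shown to be impossible.\qed

\end{document}
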